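\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Tight maps and holomorphicity, a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Hamlet and Hamlet--Okuda, a tight map between irreducible
Hermitian symmetric spaces is holomorphic or antiholomorphic unless its domain
is the Poincar\'e disc. We give a short proof by a parity argument with
restricted roots. It treats classical and exceptional codomains at once and
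uses no classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ and $\cX'$ be Hermitian symmetric spaces of noncompact type, with
invariant K\"ahler forms $\omega$ and $\omega'$. A totally geodesic map
$\rho\colon\cX\to\cX'$ sends geodesic triangles to geodesic triangles, so
\begin{equation}\label{sup}
\sup_{\Delta\subset\cX}\int_\Delta\rho^*\omega'
\ \leq\ \sup_{\Delta\subset\cX'}\int_\Delta\omega',
\end{equation}
where $\Delta$ runs over oriented geodesic triangles. The map is called
\emph{tight} when the two sides agree.

This notion is due to Burger, Iozzi and Wienhard \cite{BIW1}. It matters for
maximal representations of surface groups, each of which stabilizes a tightly
embedded subspace \cite{BIW2}. The tight maps from the Poincar\'e disc are
determined in \cite{BIW1}, and some of them are neither holomorphic nor
antiholomorphic. No other irreducible domain admits such a map:

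\begin{thm}[\cite{H2,HO}]\label{main}
Let $\rho\colon\cX\to\cX'$ be a tight map between irreducible Hermitian
symmetric spaces of noncompact type. If $\cX$ is not the Poincar\'e disc, then
$\rho$ is holomorphic or antiholomorphic.
\end{thm}

Hamlet \cite{H2} proved this for classical $\cX'$, and for the codomain
associated to $\mathfrak{e}_{6(-14)}$ when $\cX$ has rank at least two. The
main theorem of Hamlet and Okuda \cite{HO} covers what is left, namely
$\mathfrak{e}_{6(-14)}$ with a domain of rank one, and $\mathfrak{e}_{7(-25)}$.
They use a separate argument for each of the two algebras. These arguments rest
on the results of \cite{H2}, on the classifications of tight discs \cite{BIW1}
and of tight holomorphic maps \cite{H1}, and on tables of Ihara and Dynkin.

Here we prove all of Theorem \ref{main} by one argument that needs none of
these results. Beyond textbook Lie theory we quote two facts: the shape of the
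restricted root system (Theorem \ref{roots}) and the value of the right-hand
side of \eqref{sup} (Theorem \ref{area}). The idea is to write $\rho$ in
coordinates on maximal flats. Tightness forces every coordinate of $\rho$ to be
an odd multiple of a single coordinate of the domain. A root string then shows
that these multiples are $\pm1$, and holomorphicity becomes the equality case of
the Cauchy--Schwarz inequality.

Odd weights have appeared in this subject before. An irreducible representation
$\su(1,1)\to\su(p,q)$ is tight exactly when its highest weight is odd
\cite{BIW1,H2}, and a tight irreducible representation of
$\su(1,1)\oplus\su(1,1)$ factors through one summand \cite[Section 6]{H2}.
Our Lemma \ref{count} is a counterpart of these facts for an arbitrary
codomain. Lemma \ref{string} takes over the role that weighted Dynkin diagrams
play for $\su(n,1)$ in \cite{HO}.

\section{Preliminaries}

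Throughout, $\fg=\fk+\fp$ is the simple Hermitian Lie algebra of an irreducible
space $\cX$ of rank $r$, with Cartan involution $\theta$. The complex structure
on $\fp$ is $J=\ad(Z)|_\fp$, where $Z$ is central in $\fk$. We write
$\langle\cdot,\cdot\rangle$ for a positive multiple of the Killing form, to be
fixed below, and put $\omega(X,Y)=\langle JX,Y\rangle$ on $\fp$. Any other
invariant K\"ahler form is a multiple of this one, so the choice does not affect
tightness. Objects belonging to $\cX'$ carry a prime.

\subsection{Totally geodesic maps and holomorphicity}

Once base points are matched, totally geodesic maps $\cX\to\cX'$ correspond to
homomorphisms $\rho\colon\fg\to\fg'$ with $\rho\theta=\theta'\rho$; see
\cite{He}. All our homomorphisms are of this kind. The map is holomorphic if
$J'\rho=\rho J$ on $\fp$, and antiholomorphic if $J'\rho=-\rho J$ on $\fp$.

\subsection{Restricted roots}

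Let $\fa\subset\fp$ be any maximal abelian subspace and let
$\fg=\fg_0+\sum_\alpha\fg_\alpha$ be the restricted root space decomposition.
The following description goes back to Harish-Chandra and Moore; see
\cite[Ch.~VIII, \S7]{He} and \cite{Mo}.

\begin{thm}\label{roots}
There is an orthogonal basis $H_1,\dots,H_r$ of $\fa$, consisting of vectors of
equal length, whose dual basis $e_1,\dots,e_r$ has the following properties.
\begin{enumerate}
\item The roots are the forms $\pm2e_i$ and $\pm e_i\pm e_k$ $(i\neq k)$,
together with all or none of the forms $\pm e_i$.
\item The subspace $\fs_i=\mathbb{R}H_i+\fg_{2e_i}+\fg_{-2e_i}$ is a subalgebra
isomorphic to $\su(1,1)$, and $JH_i\in\fg_{2e_i}+\fg_{-2e_i}$.
\end{enumerate}
\end{thm}

We normalize $\langle\cdot,\cdot\rangle$ by $\|H_i\|=1$. Let
$Z_i\in\fk\cap\fs_i$ be the element with $[Z_i,H_i]=JH_i$. It lies in
$\fg_{2e_i}+\fg_{-2e_i}$, so it commutes with $H_k$ for $k\neq i$. Hence
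\begin{equation}\label{Z}
Z-(Z_1+\dots+Z_r)\in\fg_0.
\end{equation}

\subsection{Subalgebras of tube type}

For a nonempty set $I\subset\{1,\dots,r\}$, let $\Sigma_I$ consist of the roots
$\pm2e_i$ and $\pm e_i\pm e_k$ with $i,k\in I$. Let $\fg(I)$ be the subalgebra
generated by the $\fg_\alpha$ with $\alpha\in\Sigma_I$. For example
$\fg(\{i\})=\fs_i$. These subalgebras are classical \cite{WK}; we verify the
properties that we need.

\begin{lma}\label{sub}
\leavevmode
\begin{enumerate}
\item $\fg(I)$ is normalized by $\fg_0$. It commutes with $\fg_\beta$ for every
root $\beta$ in the span of the $e_k$, $k\notin I$.
\item $\fg(I)$ contains $H_i$ for $i\in I$ and is orthogonal to $H_k$ for
$k\notin I$.
\item $\fg(I)$ is a $\theta$-stable simple Hermitian Lie algebra of rank $|I|$.
Its complex structure and normalized form are the restrictions of $J$ and
$\langle\cdot,\cdot\rangle$.
\end{enumerate}
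\end{lma}

\begin{proof}
(1) Every root space is stable under $\fg_0$. For $\alpha\in\Sigma_I$, the
absolute values of the coordinates of $\alpha+\beta$ add up to at least three,
so $\alpha+\beta$ is neither a root nor zero.

(2) For $i\in I$ we have $\fs_i\subset\fg(I)$. Each generating root space
satisfies $\fg_\alpha=[H_i,\fg_\alpha]$ for some $i\in I$, so
$\fg(I)=[\fg(I),\fg(I)]$. For $k\notin I$ the vector $H_k$ centralizes
$\fg(I)$, and is therefore orthogonal to $[\fg(I),\fg(I)]$.

(3) Since $\theta\fg_\alpha=\fg_{-\alpha}$, the algebra $\fg(I)$ is
$\theta$-stable, hence reductive. It is perfect, hence semisimple. It lies in the
subalgebra $\fg_0+\sum_{\alpha\in\Sigma_I}\fg_\alpha$. Together with (2), this
shows that the $H_i$, $i\in I$, span a maximal abelian subspace of
$\fp\cap\fg(I)$, with root system $\Sigma_I$. This system is irreducible and
its root spaces generate $\fg(I)$, so $\fg(I)$ is simple of rank $|I|$. By (1)
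and \eqref{Z}, $Z$ normalizes $\fg(I)$, so $J$ preserves $\fp\cap\fg(I)$.
Finally, the unit vectors $H_i$, $i\in I$, form a basis as in Theorem
\ref{roots} for $\fg(I)$, so the normalizations agree.
\end{proof}

\subsection{Properties of tight homomorphisms}

The next result is due to Domic and Toledo for the classical spaces and to
Clerc and \O rsted in general.

\begin{thm}[\cite{DT,CO}]\label{area}
The supremum of $\int_\Delta\omega$ over the geodesic triangles of $\cX$ equals
$r\pi/4$.
\end{thm}

The usual form of the constant is $r\pi$, for minimal holomorphic sectional
curvature $-1$. In our normalization that curvature is $-4$.

For a homomorphism $\rho\colon\fg\to\fg'$, the form $\rho^*\omega'$ is
invariant and $\cX$ is irreducible. Thus $\rho^*\omega'=d(\rho)\,\omega$ for a
real number $d(\rho)$, the \emph{degree} of $\rho$. Explicitly,
\begin{equation}\label{degree}
d(\rho)=\langle J'\rho(X),\rho(JX)\rangle
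\qquad\text{for every unit vector }X\in\fp.
\end{equation}
By Theorem \ref{area}, the inequality \eqref{sup} reads
\begin{equation}\label{bound}
r\,|d(\rho)|\leq r',
\qquad\text{with equality if and only if $\rho$ is tight.}
\end{equation}

\section{Proof of the Main Theorem}

Fix a homomorphism $\rho\colon\fg\to\fg'$ and choose $\fa'$ so that it contains
$\rho(\fa)$. Define linear forms $\lambda_1,\dots,\lambda_{r'}$ on $\fa$ by
\[
\rho(H)=\sum_{i=1}^{r'}\lambda_i(H)H'_i .
\]
We view $\fg'$ as a $\fg$-module through $\ad\circ\rho$ and write $V_\mu$ for
its $\fa$-weight spaces. Then $\fg'_0\subset V_0$ and
$\fg'_\alpha\subset V_{\alpha\circ\rho}$. So each $\pm2\lambda_i$ is a weight,
and every weight is of one of the forms
\begin{equation}\label{weights}
0,\qquad \pm\lambda_i\pm\lambda_k\quad(i=k\text{ allowed}),\qquad\pm\lambda_i .
\end{equation}
For $j=1,\dots,r$ put
\[
I_j=\{\,i:\ \lambda_i\text{ is an odd integer multiple of }e_j\,\}.
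\]
The theorem will follow from two lemmas, neither of which assumes tightness.

\begin{lma}\label{count}
For every $j$ we have $|d(\rho)|\leq|I_j|$.
\end{lma}

\begin{lma}\label{string}
Suppose that $\fg\not\cong\su(1,1)$ and that every $\lambda_i(H_1)$ is zero or
an odd integer. Then every $\lambda_i(H_1)$ is $0$ or $\pm1$.
\end{lma}

It may help to keep in mind the irreducible representation
$\su(1,1)\to\mathfrak{sp}(2n,\mathbb{R})$. It is tight, and up to signs its
$\lambda_i$ are $e_1,3e_1,\dots,(2n-1)e_1$. Thus Lemma \ref{count} is sharp, and
Lemma \ref{string} is the step that fails for the disc.

\begin{proof}[Proof of Lemma \ref{count}]
Write $I=I_j$. We shall apply \eqref{bound} to a homomorphism
$\fs_j\to\fg'(I)$ that has the same degree as $\rho$.

By \eqref{degree},
\[
d(\rho)=\sum_{i=1}^{r'}\lambda_i(H_j)\,\langle J'H'_i,\rho(JH_j)\rangle .
\]
Theorem \ref{roots}(2) gives $J'H'_i\in V_{2\lambda_i}+V_{-2\lambda_i}$ and
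$\rho(JH_j)\in V_{2e_j}+V_{-2e_j}$. Since $V_\mu\perp V_\nu$ whenever
$\mu+\nu\neq0$, the $i$th term vanishes unless $\lambda_i=\pm e_j$. In
particular it vanishes for $i\notin I$, and so
\begin{equation}\label{A}
d(\rho)=\langle J'A,\rho(JH_j)\rangle,
\qquad\text{where }A=\sum_{i\in I}\lambda_i(H_j)H'_i .
\end{equation}
This settles the case $I=\emptyset$, so assume $I\neq\emptyset$.

Consider the $\theta'$-stable subalgebra
\[
\fh=\sum_{n\in\mathbb{Z}}V_{2ne_j},
\]
which contains $\rho(\fs_j)$. It is the sum of $\fg'_0$ and those $\fg'_\alpha$
for which $\alpha\circ\rho\in2\mathbb{Z}e_j$. If $i\in I$, then
$\pm\lambda_i\notin2\mathbb{Z}e_j$, while
$\pm\lambda_i\pm\lambda_k\in2\mathbb{Z}e_j$ exactly when $k\in I$. So all roots
of $\Sigma'_I$ occur in $\fh$, and any other root occurring in $\fh$ lies in the
span of the $e'_k$, $k\notin I$. By Lemma \ref{sub}(1), $\fg'(I)$ is an ideal of
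$\fh$.

The form $\langle\cdot,\cdot\rangle$ is invariant, and it is nondegenerate on
$\theta'$-stable subspaces. Hence the orthogonal complement of $\fg'(I)$ in
$\fh$ is a complementary ideal, and the orthogonal projection
$P\colon\fh\to\fg'(I)$ is a homomorphism commuting with $\theta'$. Put
\[
\eta=P\circ\rho|_{\fs_j}\colon\fs_j\to\fg'(I).
\]
By Lemma \ref{sub} we have $\eta(H_j)=A$ and $J'A\in\fg'(I)$. Therefore
\[
d(\eta)=\langle J'A,P\rho(JH_j)\rangle=\langle J'A,\rho(JH_j)\rangle=d(\rho)
\]
by \eqref{degree} and \eqref{A}. Since $\fs_j$ has rank one and $\fg'(I)$ has
rank $|I|$, the inequality \eqref{bound} for $\eta$ gives $|d(\rho)|\leq|I|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{string}]
Let $m=\max_i|\lambda_i(H_1)|$; we may assume $m>0$. Choose a weight
$\mu=\pm2\lambda_i$ with $\mu(H_1)=2m$. There is a root $\alpha$ of $\fg$ with
\[
\alpha(H_1)=1\qquad\text{and}\qquad\langle\mu,\alpha\rangle>0 .
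\]
Indeed, if $r\geq2$, one of $e_1+e_2$ and $e_1-e_2$ will do. If $r=1$ we take
$e_1$, which is a root since otherwise $\fp\subset\fs_1$ and
$\fg\cong\su(1,1)$.

Take an $\mathfrak{sl}_2$-triple $(H_\alpha,E,F)$ with $E\in\fg_\alpha$,
$F\in\fg_{-\alpha}$ and $H_\alpha\in\fa$ the coroot of $\alpha$. In a
finite-dimensional module, $F$ is injective on each eigenspace of $H_\alpha$
with positive eigenvalue. As $\mu(H_\alpha)>0$, it follows that $\mu-\alpha$ is
a weight. Its value at $H_1$ is the odd number $2m-1$.

Now compare with \eqref{weights}. Each $\lambda_i(H_1)$ is zero or odd, so
$\pm\lambda_i(H_1)\pm\lambda_k(H_1)$ can be odd only if one of the two terms is
zero. Thus any odd value that a weight takes at $H_1$ is at most $m$. Hence
$2m-1\leq m$, that is, $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be tight and write $d=d(\rho)$, so that $r|d|=r'$. The sets
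$I_1,\dots,I_r$ are disjoint subsets of $\{1,\dots,r'\}$, and each has at least
$|d|$ elements by Lemma \ref{count}. So they form a partition and $|I_1|=|d|$.
In particular $\lambda_i(H_1)$ is odd for $i\in I_1$ and zero for
$i\notin I_1$. Lemma \ref{string} now gives
\[
\rho(H_1)=\sum_{i\in I_1}\pm H'_i,\qquad\text{so}\qquad\|\rho(H_1)\|^2=|d| .
\]
The vector $\rho(JH_1)$ has the same length, being the image of $\rho(H_1)$
under the isometry $\exp(\frac{\pi}{2}\ad\rho(Z))$. Let $\varepsilon=\pm1$ be
the sign of $d$. By \eqref{degree},
\[
\|J'\rho(H_1)-\varepsilon\rho(JH_1)\|^2=|d|+|d|-2\varepsilon d=0 .
\]
So the map $J'\rho-\varepsilon\rho J\colon\fp\to\fp'$ has a nonzero kernel.
This map is $\fk$-equivariant and $\fp$ is an irreducible $\fk$-module, so
$J'\rho=\varepsilon\rho J$ on all of $\fp$.
\end{proof}

\begin{rem}
The same argument applies to a reducible domain. Take for $H_1,\dots,H_r$ the
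union of the bases of the simple ideals of $\fg$, and put
$d_j=d(\rho|_{\fs_j})$. The left-hand side of \eqref{sup} is additive over the
factors of $\cX$, so tightness means $\sum_j|d_j|=r'$. The proof of Lemma
\ref{count} gives $|d_j|\leq|I_j|$, so the $I_j$ again form a partition with
$|I_j|=|d_j|$. As above, $\rho$ is then holomorphic or antiholomorphic on each
simple ideal not isomorphic to $\su(1,1)$. Reducible domains were first treated
by Hamlet and Pozzetti \cite[Theorem 1.1]{HP}.
\end{rem}

\end{document}
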